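\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}

\begin{document}

\title{The extremal solution for the fourth order MEMS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\Delta^2u-\kappa\Delta u=\lambda(1-u)^{-2}$ for an electrostatically actuated plate, with pinned or clamped boundary conditions, in an arbitrary bounded smooth domain of $\R^n$.
We prove that semistable solutions stay uniformly below $1$ when $n\leq8$.
In particular, the extremal solution is classical.
This range is optimal, and it had been reached only in balls.

More generally, for nonlinearities that blow up like $(1-u)^{-p}$ with $p>1$, we exclude touchdown whenever the explicit homogeneous solution is unstable.
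The same criterion holds for the fractional Laplacian $(-\Delta)^s$, and for $p=2$ it covers the dimensions $2\leq n\leq7$ for every $s\in(0,1)$.

The main step is a Liouville theorem.
Its proof replaces the chain rule by convexity inequalities against a scale invariant kernel, and needs neither symmetry nor a monotonicity formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Given a bounded smooth domain $\Omega\subset\R^n$ and $\kappa\geq0$, we study the equation
\begin{equation}\label{pb}
Lu:=\Delta^2u-\kappa\Delta u=\lambda f(u),\qquad u<1\quad\textrm{in }\Omega,
\end{equation}
with a parameter $\lambda>0$ and one of the boundary conditions
\begin{align}
u=\Delta u&=0\quad\textrm{on }\partial\Omega\qquad\textrm{(pinned)},\label{N}\\
u=\partial_\nu u&=0\quad\textrm{on }\partial\Omega\qquad\textrm{(clamped)}.\label{D}
\end{align}
We always assume that $f\in C^1(-\infty,1)$ satisfies
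\begin{equation}\label{f}
f>0,\qquad f'>0,\qquad \lim_{t\uparrow1}\frac{(1-t)f'(t)}{f(t)}=p\in(1,\infty).
\end{equation}
The main example is $f(u)=(1-u)^{-2}$.
Then $u$ is the deflection of an elastic plate in a micro-electromechanical system (MEMS), $\lambda$ is proportional to the square of the voltage, and $u=1$ means that the plate touches the ground electrode; see \cite{LY,EGG,LW}.
As $\lambda$ increases, the stable solutions reach an extremal one.
The question is whether this solution touches down.

For the membrane equation $-\Delta u=\lambda(1-u)^{-2}$ the answer is classical.
There is no touchdown in any domain if $n\leq7$, while in the unit ball the extremal solution is $1-|x|^{2/3}$ if $n\geq8$ \cite{GG,EGG}.
Recent work on more general second order problems is described in \cite{C,PV}.

For the plate with $f(u)=(1-u)^{-2}$, the answer is known in balls.
Cowan, Esposito, Ghoussoub, and Moradifam \cite{CEGM} proved that, in the clamped case with $\kappa=0$, the extremal solution is classical for $n\leq8$ and touches down for $n\geq9$.
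Moradifam \cite{M} found the same threshold in the pinned case, touchdown being proved for small $\kappa$.

The range $n\leq8$ has been expected in general domains as well; see \cite{CEG}.
In the pinned case, Guo and Wei \cite{GW1} treated $n\leq4$, Cowan, Esposito, and Ghoussoub \cite{CEG} reached $n=5$, and Cowan and Ghoussoub \cite{CG} reached $n=6$.
The work closest to ours is \cite{GW2}, where Guo and Wei obtained $n=7$ through a Liouville theorem.
To our knowledge, $n=8$ has remained open.
Less is known for clamped plates, for which the maximum principle fails in general domains.

Here we establish the optimal range in every smooth domain, for both boundary conditions.
Let $E=H^2(\Omega)\cap H^1_0(\Omega)$ in case \eqref{N} and $E=H^2_0(\Omega)$ in case \eqref{D}, with norm
\[\|\eta\|^2=\int_\Omega\left(|\Delta\eta|^2+\kappa|\nabla\eta|^2\right).\]

\begin{defi}
A \emph{classical solution} is a function $u\in C^4(\overline\Omega)$ with $\max u<1$ that satisfies \eqref{pb} and the boundary condition.
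It is \emph{semistable} if
\begin{equation}\label{st}
\lambda\int_\Omega f'(u)\eta^2\leq\|\eta\|^2\qquad\textrm{for all }\eta\in E.
\end{equation}
\end{defi}

The stable branch is described in the next proposition, whose first part is standard.

\begin{prop}\label{exist}
Let $\Omega$ be a bounded smooth domain, $\kappa\geq0$, and let $f$ satisfy \eqref{f}.
\begin{itemize}
\item[(i)] In the pinned case there is $\lambda^*\in(0,\infty)$ such that \eqref{pb} has a minimal classical solution $u_\lambda$ for $\lambda<\lambda^*$ and no classical solution for $\lambda>\lambda^*$.
The $u_\lambda$ are semistable and increase with $\lambda$.
\item[(ii)] In the clamped case there is a maximal interval $[0,\lambda^*)$ carrying a continuous curve of classical solutions $u_\lambda$, with $u_0=0$, along which the first eigenvalue of $L-\lambda f'(u_\lambda)$ in $E$ is positive.
Moreover, $0<\lambda^*<\infty$.
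\end{itemize}
\end{prop}

In case (i), the \emph{extremal solution} is $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$.
Our condition on the dimension is the following, where $b=4/(p+1)$:
\begin{equation}\label{dim}
n\leq4\qquad\textrm{or}\qquad(4-b)(2-b)(n+b-2)(n+b-4)>\frac{n^2(n-4)^2}{16}.
\end{equation}
For $p=2$, $3$, $4$ it amounts to $n\leq8$, $n\leq9$, $n\leq10$, respectively.
We can now state the main theorem.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a bounded smooth domain and $\kappa\geq0$.
Assume \eqref{f} and \eqref{dim}.
\begin{itemize}
\item[(i)] There is $c>0$, depending only on $\Omega$, $\kappa$, and $f$, such that every semistable classical solution of \eqref{pb}, pinned or clamped, satisfies $u\leq1-c$.
\item[(ii)] In the pinned case, $u^*$ is a classical solution.
\item[(iii)] In the clamped case, $\{u_\lambda\}$ is precompact in $C^4(\overline\Omega)$.
Each of its limits as $\lambda\uparrow\lambda^*$ is a classical solution whose linearized operator has first eigenvalue zero.
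\end{itemize}
In particular, these conclusions hold for $f(u)=(1-u)^{-2}$ and $n\leq8$.
\end{thm}

By the results of \cite{CEGM,M} in the ball, the last statement fails for every $n\geq9$.

The theorem is deduced by blow-up from the following result.
We write $\overline w(R)$ for the mean of $w$ on $\partial B_R$.

\begin{thm}\label{liouville}
Let $p>1$ and assume \eqref{dim}.
Then no positive $w\in C^4(\R^n)$ satisfies
\[\Delta^2w=-w^{-p}\ \textrm{ in }\R^n,\qquad \liminf_{R\to\infty}R^{-2}\,\overline w(R)=0,\]
and $p\int w^{-p-1}\eta^2\leq\int|\Delta\eta|^2$ for all $\eta\in C^\infty_c(\R^n)$.
\end{thm}

To explain \eqref{dim}, let $s\in(0,1)$ or $s=2$, and let $n>2s$.
Recall that for $-n<\gamma<2s$ and $x\neq0$,
\begin{equation}\label{power}
(-\Delta)^s|x|^\gamma=\Lambda(\gamma)|x|^{\gamma-2s},\qquad
\Lambda(\gamma)=2^{2s}\frac{\Gamma\left(\frac{n+\gamma}2\right)\Gamma\left(s-\frac\gamma2\right)}{\Gamma\left(\frac{n+\gamma}2-s\right)\Gamma\left(-\frac\gamma2\right)}.
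\end{equation}
Note that $\Lambda(\gamma)=\Lambda(2s-n-\gamma)$.
For $s=2$ we have $\Lambda(\gamma)=\gamma(\gamma-2)(n+\gamma-2)(n+\gamma-4)$.
Set
\begin{equation}\label{KH}
b=\frac{2s}{p+1},\qquad K=-\Lambda(b)>0,\qquad H=\Lambda\left(s-\frac n2\right).
\end{equation}
The function $K^{-1/(p+1)}|x|^b$ solves $(-\Delta)^sw=-w^{-p}$ and vanishes at the origin.
Since $H$ is the best constant in the Hardy--Rellich inequality \cite{H}, this solution is semistable exactly when $pK\leq H$.
For $s=2$ and $n\geq5$, condition \eqref{dim} reads $pK>H$.

The same criterion applies to the nonlocal problem
\begin{equation}\label{frac}
(-\Delta)^su=\lambda f(u)\ \textrm{ in }\Omega,\qquad u=0\ \textrm{ in }\R^n\setminus\Omega,
\end{equation}
whose minimal and extremal solutions are defined as in Proposition \ref{exist} (i).

\begin{thm}\label{thfrac}
Let $\Omega\subset\R^n$ be a bounded smooth domain, $s\in(0,1)$, $n>2s$, and let $f$ satisfy \eqref{f}.
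If $pK>H$, then the extremal solution of \eqref{frac} satisfies $\sup u^*<1$.
For $f(u)=(1-u)^{-2}$, this is the case for all $s\in(0,1)$ and $2\leq n\leq7$.
\end{thm}

Earlier estimates for nonlocal MEMS problems \cite{Fz} cover a range of dimensions proportional to $s$.
For $p\neq2$, and for problem \eqref{frac}, we do not prove that touchdown occurs when $pK\leq H$.
In those cases we claim sharpness only in the sense of the homogeneous solution above.

A related work is that of Ros-Oton and Serra \cite{RS} on the fractional Laplacian with regular nonlinearities.
Lacking a chain rule, they use Cauchy--Schwarz and convexity inequalities under the kernel of the operator, and conclude with Riesz potential estimates.
For $f(u)=e^u$ they also propose the comparison between the singular solution and the Hardy constant as the true threshold, although their inequalities do not reach it.

The bilaplacian has no useful chain rule either, and it has no positive kernel.
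We therefore pass to an operator of lower order.
Formally, $(-\Delta)^{b/2}w=-(-\Delta)^{b/2-s}w^{-p}$.
At a point where $w$ vanishes, taken as the origin, this reads
\[K\int\frac{w}{|x|^{n+b}}\,dx=\int\frac{w^{-p}}{|x|^{n-2s+b}}\,dx.\]
Both kernels are positive.
Both sides diverge logarithmically, so the identity is really one between averages of powers of $w/|x|^b$ with respect to $|x|^{-n}dx$.
Semistability bounds a third such average, and Jensen's inequality links the three.
Nothing is lost, because $w/|x|^b$ is constant for the homogeneous solution.

Testing stability with truncated Hardy extremals is a known device.
In \cite{DDWW,HY} it is applied to homogeneous solutions, which are first produced by a monotonicity formula.
Averaging over all scales makes that reduction unnecessary here.

Section \ref{s2} contains the proof of Proposition \ref{exist}, and Section \ref{s3} that of Theorem \ref{liouville}.
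In Section \ref{s4} we obtain estimates up to the boundary, valid in all dimensions.
Theorems \ref{main} and \ref{thfrac} are proved in Sections \ref{s5} and \ref{s6}.

\section{Existence of the extremal solution}\label{s2}

In the estimates for \eqref{pb}, the constants $c,C>0$ depend only on $\Omega$, $\kappa$, and $f$.
Since $f'/f\to\infty$ as $t\uparrow1$, we have
\begin{equation}\label{elem}
f(t)t_+\leq\tfrac14f'(t)t^2+C\,\mathbf 1_{\{t>0\}}\qquad\textrm{for all }t<1.
\end{equation}

\begin{lem}\label{basic}
Every semistable classical solution of \eqref{pb}, pinned or clamped, satisfies
\[\lambda\leq C,\qquad\int_\Omega f(u)\leq C,\qquad\|u\|^2\leq C\lambda.\]
\end{lem}

\begin{proof}
Taking $\eta=u$ in \eqref{st} gives $\lambda\int f'(u)u^2\leq\|u\|^2\leq\lambda\int f(u)u_+$.
By \eqref{elem},
\begin{equation}\label{fu}
\int_\Omega f(u)u_+\leq C|\{u>0\}|.
\end{equation}
The last two bounds follow, since $f(t)\leq f(1/2)+2f(t)t_+$.

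We claim that $|\{u>-1\}|\geq c_0$ for some constant $c_0>0$.
In the pinned case $u\geq0$ by the maximum principle, so the claim is trivial.
In the clamped case we use an identity of Pohozaev type.
Let $X=\nabla\xi$, where $\Delta\xi=1$ in $\Omega$ and $\xi=0$ on $\partial\Omega$.
Then $\operatorname{div}X=1$ and $X\cdot\nu\geq0$.
On $\partial\Omega$ we have $X\cdot\nabla u=0$ and $\partial_\nu(X\cdot\nabla u)=(X\cdot\nu)\Delta u$.
Set $\Phi(t)=\int_0^tf$.
Integrating by parts,
\[-\lambda\int_\Omega\Phi(u)=\int_\Omega Lu\,(X\cdot\nabla u)
=-\frac12\int_{\partial\Omega}|\Delta u|^2X\cdot\nu+O(\|u\|^2).\]
Thus $-\int\Phi(u)\leq C\int f(u)u_+$.
Since $\Phi(t)\leq f(t)t_+-f(-1)\mathbf 1_{\{t\leq-1\}}$, we deduce from \eqref{fu} that $|\{u\leq-1\}|\leq C|\{u>0\}|$.
This proves the claim.

Fix $\eta\in C_c^\infty(\Omega)$ equal to $1$ outside a subset of $\Omega$ of measure at most $c_0/2$.
Then \eqref{st} gives $\lambda\frac{c_0}2\inf_{[-1,1)}f'\leq\|\eta\|^2$, and the infimum is positive by \eqref{f}.
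\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
By elliptic regularity, classical solutions are the functions $u\in C(\overline\Omega)$ with $\max u<1$ and $u=\lambda L^{-1}f(u)$.

(i) Here $L^{-1}=(-\Delta)^{-1}(-\Delta+\kappa)^{-1}$ has a positive symmetric kernel.
Hence the iterates $u^0=0$, $u^{j+1}=\lambda L^{-1}f(u^j)$ increase.
For small $\lambda$ they stay below $1/2$.
They also stay below any classical solution with parameter at least $\lambda$.
Let $\lambda^*$ be the supremum of the parameters admitting a classical solution.
For $\lambda<\lambda^*$ the iterates converge to the minimal solution $u_\lambda$, which is strictly increasing in $\lambda$.

For $\mu<\lambda$, the function $d=u_\lambda-u_\mu>0$ satisfies
\[d\geq L^{-1}(a_\mu d),\qquad a_\mu=\lambda\int_0^1f'(u_\mu+td)\,dt>0.\]
By the Schur test with weight $a_\mu^{1/2}d$, the operator $a_\mu^{1/2}L^{-1}a_\mu^{1/2}$ has norm at most $1$ on $L^2(\Omega)$.
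Equivalently, $\int a_\mu\eta^2\leq\|\eta\|^2$ on $E$.
As $\mu\uparrow\lambda$, the $u_\mu$ increase to a solution, which is $u_\lambda$ by minimality.
This gives \eqref{st}, and then $\lambda^*<\infty$ by Lemma \ref{basic}.

(ii) Apply the implicit function theorem in $C(\overline\Omega)$ to $u-\lambda L^{-1}f(u)=0$.
It gives a locally unique curve through every solution with positive first eigenvalue, in particular through $(\lambda,u)=(0,0)$.
So the maximal curve exists.
Its solutions are semistable, and hence $\lambda^*<\infty$ by Lemma \ref{basic}.
\end{proof}

\section{The model case: entire solutions}\label{s3}

The next proposition is the core of the paper.
We use the notation \eqref{KH}.

\begin{prop}\label{key}
Let $s\in(0,1)$ or $s=2$, $n>2s$, and $p>1$.
Let $w\in C(\R^n)$ be positive, with
\begin{equation}\label{growth}
\int_{B_R}w\leq CR^{n+b}\qquad\textrm{for all }R\geq1.
\end{equation}
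Assume that, for all $\eta\in C_c^\infty(\R^n)$,
\begin{equation}\label{entire}
\int w\,(-\Delta)^s\eta=-\int w^{-p}\eta,\qquad
p\int w^{-p-1}\eta^2\leq\int\eta\,(-\Delta)^s\eta.
\end{equation}
Then $pK\leq H$.
\end{prop}

\begin{proof}
\emph{Step 1.} We first truncate the powers.
Fix $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_1$.
For $R>2$ let $\chi_R(x)=\chi(x/R)-\chi(x)$.
This function takes values in $[0,1]$, equals $1$ for $2\leq|x|\leq R$, and vanishes unless $1\leq|x|\leq2R$.

Let $-n<\gamma<2s$.
By \eqref{power},
\[(-\Delta)^s\bigl(|x|^\gamma(1-\chi)\bigr)=\Lambda(\gamma)|x|^{\gamma-2s}(1-\chi)+e_\gamma,\qquad
|e_\gamma(x)|\leq\frac{C}{(1+|x|)^{n+2s}}.\]
Indeed, $e_\gamma$ is locally bounded.
For $|x|>3$ it equals $-(-\Delta)^s(|x|^\gamma\chi)$, and $|x|^\gamma\chi$ is integrable and supported in $B_2$.
Subtracting the same identity at scale $R$, we get
\begin{equation}\label{trunc}
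(-\Delta)^s\bigl(|x|^\gamma\chi_R\bigr)=\Lambda(\gamma)|x|^{\gamma-2s}\chi_R+e_\gamma(x)-R^{\gamma-2s}e_\gamma(x/R).
\end{equation}
Define
\[W=\frac{w}{|x|^b},\qquad d\mu_R=\frac{\chi_R\,dx}{Z_R|x|^n},\qquad
Z_R=\int\frac{\chi_R}{|x|^n}\,dx=|\partial B_1|\log R+O(1).\]
Thus $\mu_R$ is a probability measure.

\emph{Step 2.} We test the equation with $|x|^\gamma\chi_R$ for $\gamma=2s-n-b$.
Then $\Lambda(\gamma)=-K$.
By \eqref{growth} and $b<2s$, summing over dyadic annuli gives
\[R^{-n-b}\int w(x)\,|e_\gamma(x/R)|\,dx\leq C\qquad\textrm{for all }R\geq1.\]
So the last two terms of \eqref{trunc} contribute $O(1)$.
Dividing by $Z_R$ and using $2s-b=bp$, we obtain
\begin{equation}\label{avg1}
K\int W\,d\mu_R=\int W^{-p}\,d\mu_R+o(1)\qquad\textrm{as }R\to\infty.
\end{equation}

\emph{Step 3.} Now let $\gamma=s-n/2$.
The integral $\int|x|^\gamma R^{\gamma-2s}|e_\gamma(x/R)|\,dx$ is finite and independent of $R$.
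Hence, by \eqref{trunc}, the function $\eta_0=|x|^\gamma\chi_{4R}$ satisfies
\[\int\eta_0(-\Delta)^s\eta_0=H\int\frac{\chi_{4R}^2}{|x|^n}\,dx+O(1)=HZ_R+O(1).\]
The left side is unchanged if $\eta_0$ is replaced by $\eta(x)=2^{-\gamma}\eta_0(2x)$, and $\eta=|x|^\gamma$ on the support of $\chi_R$.
Using this $\eta$ in \eqref{entire}, and $b(p+1)=2s$, we find
\begin{equation}\label{avg2}
J_R:=\int W^{-p-1}\,d\mu_R\leq\frac Hp+o(1).
\end{equation}

\emph{Step 4.} The function $t^{p/(p+1)}$ is concave and $t^{-1/(p+1)}$ is convex.
By Jensen's inequality,
\[\int W^{-p}\,d\mu_R\leq J_R^{\frac p{p+1}},\qquad\int W\,d\mu_R\geq J_R^{-\frac1{p+1}}.\]
Insert these in \eqref{avg1} and multiply by $J_R^{1/(p+1)}$, which is bounded.
This gives $K\leq J_R+o(1)$, and \eqref{avg2} yields $pK\leq H$.
\end{proof}

For the bilaplacian, \eqref{growth} follows from subquadratic growth.

\begin{proof}[Proof of Theorem \ref{liouville}]
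Suppose that $w$ exists.
If $n\leq4$, take $\eta=\theta(\log|x|/\log R)$, where $\theta$ is smooth, $\theta=1$ on $(-\infty,1]$, and $\theta=0$ on $[2,\infty)$.
Then $\int|\Delta\eta|^2\to0$ as $R\to\infty$, which contradicts semistability.

Let $n\geq5$.
A standard cutoff gives $\int_{B_r}w^{-p-1}\leq Cr^{n-4}$ for all $r>0$.
By H\"older's inequality, $\int_{B_r}w^{-p}\leq Cr^{n-4+b}$.
The radial function $z=\Delta\overline w$ therefore satisfies
\[0\leq-z'(r)=\frac1{|\partial B_r|}\int_{B_r}w^{-p}\leq Cr^{b-3}.\]
Since $b<2$, it has a finite limit $z_\infty$ at infinity.
Then $\overline w(r)/r^2\to z_\infty/(2n)$, so $z_\infty=0$.
It follows that $0\leq z\leq Cr^{b-2}$, and two integrations give $\overline w(r)\leq w(0)+Cr^b$.
Proposition \ref{key} now yields $pK\leq H$, contrary to \eqref{dim}.
\end{proof}

\section{Estimates up to the boundary}\label{s4}

Here we show that semistable solutions are equicontinuous in $\overline\Omega$, in every dimension.

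Let $D=2\operatorname{diam}\Omega$.
Let $G$ denote the Green function of $\Delta^2$ with condition \eqref{N} or \eqref{D}, and also the corresponding operator.
We use the known bounds
\begin{equation}\label{green}
|G(x,y)|\leq C\int_{|x-y|}^Dr^{3-n}\,dr,\qquad G(x,y)\geq-C,
\end{equation}
and
\begin{equation}\label{Lq}
\|G(\Delta v)\|_{W^{2,q}(\Omega)}\leq C_q\|v\|_{L^q(\Omega)}\qquad\textrm{for }v\in E\cap L^q(\Omega),\ 2\leq q<\infty.
\end{equation}
In the pinned case they are immediate, since $G=(-\Delta)^{-2}$.
In the clamped case, the first bound in \eqref{green} and \eqref{Lq} can be found in \cite[Chapters 2 and 4]{GGS}.
The lower bound on $G$ follows from the first one if $n\leq3$, and is a theorem of Grunau and Robert \cite{GR} otherwise.
Every classical solution can be written as
\begin{equation}\label{rep}
u=GF+\kappa\,G(\Delta u),\qquad F:=\lambda f(u)\mathbf 1_\Omega.
\end{equation}

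\begin{lem}\label{morrey}
Every semistable classical solution, pinned or clamped, satisfies $|u|\leq C$ and
\[\lambda\int_{\Omega\cap B_r(x)}f'(u)\leq Cr^{n-4}\qquad\textrm{for all }x\in\R^n,\ 0<r\leq D.\]
\end{lem}

\begin{proof}
Fix $q>\max\{n,2\}$.
By \eqref{green}--\eqref{rep} and Lemma \ref{basic}, $u\geq-C-C\|u\|_{L^q}$.
Since $u<1$ and $\|u\|_{L^2}\leq C$, we get $\|u\|_{L^\infty}\leq C+C\|u\|_{L^\infty}^{1-2/q}$.
Hence $|u|\leq C$.

Next we localize the test function $u$, as in \cite{WY}.
Let $\zeta\in C_c^\infty(B_{2r}(x))$ satisfy $0\leq\zeta\leq1$, $\zeta=1$ in $B_r(x)$, and $|D^j\zeta|\leq Cr^{-j}$ for $j=1,2$.
Set $\varphi=\zeta^2$ and $\eta=u\varphi$.
Both $\eta$ and $u\varphi^2$ belong to $E$, and
\begin{align*}
|\Delta\eta|^2&=\Delta u\,\Delta(u\varphi^2)+(2\nabla u\cdot\nabla\varphi+u\Delta\varphi)^2-2u\Delta u|\nabla\varphi|^2,\\
|\nabla\eta|^2&=\nabla u\cdot\nabla(u\varphi^2)+u^2|\nabla\varphi|^2.
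\end{align*}
Testing \eqref{pb} with $u\varphi^2$, we obtain
\begin{equation}\label{cacc}
\|\eta\|^2\leq\lambda\int_\Omega f(u)u_+\varphi^2+Cr^{-2}I+Cr^{n-4},\qquad
I:=\int_\Omega\zeta^2\left(|\nabla u|^2+|\Delta u|\right).
\end{equation}
Since $u=0$ on $\partial\Omega$, integration by parts gives
\[\int_\Omega\zeta^2|\nabla u|^2\leq C\int_\Omega\zeta^2|\Delta u|+Cr^{n-2}.\]
Moreover, $\zeta^2|\Delta u|\leq|\Delta\eta|+Cr^{-1}\zeta|\nabla u|+Cr^{-2}$.
Therefore
\[I\leq Cr^{n/2}\|\eta\|+Cr^{n/2-1}I^{1/2}+Cr^{n-2},\]
and so $I\leq Cr^{n/2}\|\eta\|+Cr^{n-2}$.
By \eqref{st}, \eqref{cacc}, and Young's inequality,
\[\lambda\int_\Omega f'(u)u^2\varphi^2\leq\|\eta\|^2\leq2\lambda\int_\Omega f(u)u_+\varphi^2+Cr^{n-4}.\]
Now \eqref{elem} and $\lambda\leq C$ show that the left side is at most $Cr^{n-4}$.
The lemma follows, since $f'(t)\leq4f'(t)t^2+C$.
\end{proof}

We turn this into bounds for $F$.
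They are stated for a general order $2s$, since we need them again in Section \ref{s6}; for the plate, $s=2$.

Let $g(t)=f(1-t)$.
Fix $1<p_1<\min\{p,3\}$ and $p_2>p$.
By \eqref{f} there is $\varepsilon_0\in(0,1)$ such that
\begin{equation}\label{potter}
p_1\leq-\frac{tg'(t)}{g(t)}\leq p_2\qquad\textrm{for }0<t\leq\varepsilon_0.
\end{equation}
On this interval $t^{p_1}g(t)$ is nonincreasing and $t^{p_2}g(t)$ is nondecreasing.
Set
\[\alpha=\frac{2s}{p_2+1},\qquad\beta=\frac{2s}{p_1+1},\qquad\textrm{so that}\quad0<\alpha<\beta,\quad\frac s2<\beta<s.\]
For $u\in C(\overline\Omega)$ with $\max u<1$, we define
\begin{equation}\label{scales}
m=1-\max u,\qquad\ell=\left(\frac m{\lambda g(m)}\right)^{\frac1{2s}},\qquad A=m\ell^{-\beta}.
\end{equation}

\begin{lem}\label{source}
Assume that $\lambda\leq C_0$ and that $\lambda\int_{\Omega\cap B_r}f'(u)\leq C_0r^{n-2s}$ for every ball $B_r$ of radius $r\leq D$.
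Then the following hold for all such balls, with $C$ depending only on $C_0$, $\Omega$, $s$, and $f$.
\begin{itemize}
\item[(a)] $\int_{B_r\cap\{u\geq1-\varepsilon\}}F\leq C\varepsilon r^{n-2s}$ for $0<\varepsilon\leq\varepsilon_0$.
\item[(b)] $\int_{B_r}F\leq Cr^{n-2s+\alpha}$.
\item[(c)] $\int_{B_r}F\leq CAr^{n-2s+\beta}$, provided that $m\leq\varepsilon_0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{potter}, $f(u)\leq\varepsilon f'(u)$ where $u\geq1-\varepsilon$.
This gives (a), and also
\begin{equation}\label{split}
r^{-n}\int_{B_r}F\leq C\lambda g(\varepsilon)+C\varepsilon r^{-2s}\qquad\textrm{for }0<\varepsilon\leq\varepsilon_0.
\end{equation}
For (b), take $\varepsilon=\varepsilon_0(r/D)^\alpha$ and use $g(\varepsilon)\leq C\varepsilon^{-p_2}$.

We prove (c).
If $r\leq\ell$, then $F\leq\lambda g(m)=A\ell^{\beta-2s}\leq Ar^{\beta-2s}$.
If $r>\ell$, let $\varepsilon=Ar^\beta>m$.
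When $\varepsilon\leq\varepsilon_0$ we have
\[\lambda g(\varepsilon)\leq\lambda g(m)(\varepsilon/m)^{-p_1}=\varepsilon r^{-2s},\]
and \eqref{split} applies.
When $\varepsilon>\varepsilon_0$, part (b) gives $\int_{B_r}F\leq Cr^{n-2s}\leq C\varepsilon r^{n-2s}$.
\end{proof}

\begin{lem}\label{equi}
The semistable classical solutions of \eqref{pb}, pinned or clamped, are equicontinuous in $\overline\Omega$.
\end{lem}

\begin{proof}
Lemma \ref{source} applies, by Lemmas \ref{basic} and \ref{morrey}.
Let $\varepsilon\leq\varepsilon_0$ and $h=F\mathbf 1_{\{u\geq1-\varepsilon\}}$.
The geometric mean of (a) and (b) gives $\int_{B_r}h\leq C\varepsilon^{1/2}r^{n-4+\alpha/2}$.
By \eqref{green},
\[|Gh(x)|\leq C\int_0^Dr^{3-n}\left(\int_{B_r(x)}h\right)dr\leq C\varepsilon^{1/2}.\]
On the other hand, $0\leq F-h\leq Cg(\varepsilon)$ and $|u|\leq C$.
So, by \eqref{Lq} and \eqref{rep}, $u-Gh$ is bounded in $C^1(\overline\Omega)$ by a constant that depends on $\varepsilon$ but not on $u$.
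Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\section{Absence of touchdown in low dimensions}\label{s5}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Suppose that there is a sequence of semistable classical solutions with $m=1-\max u\to0$.
We omit the index of the sequence.
Let $x_0$ be a maximum point of $u$, and let $\ell$ and $A$ be given by \eqref{scales} with $s=2$.

\emph{Step 1.} We locate the point and the scale.
Since $u(x_0)\to1$ and $u=0$ on $\partial\Omega$, Lemma \ref{equi} gives a fixed $\rho>0$ such that $B_{2\rho}(x_0)\subset\Omega$ and $u\geq1/2$ in this ball.
As $\|u\|^2\leq C\lambda$, it follows that $\lambda\geq c$.
Hence $\ell\to0$, and by \eqref{potter},
\begin{equation}\label{A}
A^{p_1+1}=\lambda m^{p_1}g(m)\geq\lambda\varepsilon_0^{p_1}g(\varepsilon_0)\geq c.
\end{equation}

\emph{Step 2.} Let $\overline u(r)$ be the mean of $u$ on $\partial B_r(x_0)$.
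We claim that
\begin{equation}\label{mean}
u(x_0)-\overline u(r)\leq CAr^\beta\qquad\textrm{for }0<r\leq\rho.
\end{equation}
Let $z=-\Delta\overline u+\kappa\overline u$.
By \eqref{pb} and Lemma \ref{source} (c),
\[|z'(r)|=\frac1{|\partial B_r|}\int_{B_r(x_0)}F\leq CAr^{\beta-3}.\]
Recall that $1<\beta<2$.
Using $|u|\leq C$ and \eqref{A}, we get $-\Delta\overline u=z(\rho)+O(Ar^{\beta-2})$ on $(0,\rho]$.
Two integrations give
\[u(x_0)-\overline u(r)=\frac{z(\rho)}{2n}\,r^2+O(Ar^\beta).\]
Taking $r=\rho$ shows that $|z(\rho)|\leq CA$, and \eqref{mean} follows.

\emph{Step 3.} We rescale.
For $|y|<\rho/\ell$, let
\begin{equation}\label{blow}
v(y)=\frac{1-u(x_0+\ell y)}m.
\end{equation}
Then $v\geq1$, and \eqref{mean} becomes $\overline v(R)\leq1+CR^\beta$.
Moreover,
\[\Delta^2v-\kappa\ell^2\Delta v=-\frac{g(mv)}{g(m)}\in[-1,0],\]
and, for $\eta\in C_c^\infty(B_{\rho/\ell})$,
\[\int\frac{-mg'(mv)}{g(m)}\,\eta^2\leq\int\left(|\Delta\eta|^2+\kappa\ell^2|\nabla\eta|^2\right).\]
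The functions $v$ are bounded in $L^1_{\rm loc}$, and hence in $W^{4,q}_{\rm loc}$ for all $q<\infty$, by interior estimates.
A subsequence converges locally uniformly to some $w\geq1$.
By \eqref{f}, as $m\to0$,
\begin{equation}\label{regvar}
\frac{g(mt)}{g(m)}\to t^{-p},\qquad\frac{-mg'(mt)}{g(m)}\to pt^{-p-1},
\end{equation}
locally uniformly in $t\geq1$.
Thus $w$ is a smooth semistable solution of $\Delta^2w=-w^{-p}$ in $\R^n$, with $\overline w(R)\leq1+CR^\beta$.
Since $\beta<2$, this contradicts Theorem \ref{liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) and (iii)]
By (i), the functions $\lambda f(u_\lambda)$ are uniformly bounded.
By the $L^q$ and Schauder estimates, $\{u_\lambda\}$ is bounded in $C^{4,1/2}(\overline\Omega)$.
Hence its limits as $\lambda\uparrow\lambda^*$ are semistable classical solutions.
This proves (ii).

In the clamped case, suppose that one of these limits had positive first eigenvalue.
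The implicit function theorem would give a curve of solutions through it, defined for $\lambda$ near $\lambda^*$.
By local uniqueness, this curve would agree with $u_\lambda$ along a sequence $\lambda\uparrow\lambda^*$, and then for all $\lambda<\lambda^*$ close to $\lambda^*$.
It would extend the branch, contradicting maximality.
\end{proof}

\section{The fractional Laplacian}\label{s6}

Now let $s\in(0,1)$ and $n>2s$.
Let $E$ be the space of functions in $H^s(\R^n)$ that vanish outside $\Omega$, with $\|\eta\|^2=\int_{\R^n}|(-\Delta)^{s/2}\eta|^2$.
The Green function of \eqref{frac} is positive and symmetric.
So the proof of Proposition \ref{exist} (i) gives minimal semistable solutions $u_\lambda\in E\cap C(\R^n)$, with $0\leq u_\lambda<1$.
Since $\inf_{[0,1)}f'>0$, semistability gives $\lambda^*<\infty$.

Let $I(x)=c_{n,s}|x|^{2s-n}$ be the fundamental solution.
Suppose that $h\geq0$ satisfies $\int_{B_r}h\leq Mr^{n-2s+\theta}$ for all balls, with $0<\theta<s$.
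Then
\begin{equation}\label{riesz}
\int|I(x-y)-I(x'-y)|\,h(y)\,dy\leq CM|x-x'|^\theta.
\end{equation}
Indeed, let $d=|x-x'|$.
In $B_{2d}(x)$ we estimate the two kernels separately, and outside we bound their difference by $Cd|x-y|^{2s-n-1}$.
Summing over dyadic annuli gives \eqref{riesz}.

If in addition $h$ is bounded and supported in $\overline\Omega$, then also $|I*h|\leq CM$.
Let $u$ solve the Dirichlet problem in $\Omega$ with right side $h$.
Then $u-I*h$ is $s$-harmonic in $\Omega$, with exterior data $-I*h$.
By \cite[Proposition 1.7]{RS}, for $\theta<s$ the $C^\theta(\R^n)$ norm of such a function is controlled by the $C^\theta$ norm of its exterior data.
Therefore
\begin{equation}\label{holder}
\|u\|_{C^\theta(\R^n)}\leq CM.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thfrac}]
\emph{Step 1.} Let $u=u_\lambda$, and let $\zeta$ be the cutoff of Lemma \ref{morrey}.
We have the pointwise identity
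\begin{multline*}
\bigl((u\zeta)(x)-(u\zeta)(y)\bigr)^2=\bigl(u(x)-u(y)\bigr)\bigl((u\zeta^2)(x)-(u\zeta^2)(y)\bigr)\\
+u(x)u(y)\bigl(\zeta(x)-\zeta(y)\bigr)^2.
\end{multline*}
Since $0\leq u\leq1$, it gives
\[\lambda\int_\Omega f'(u)u^2\zeta^2\leq\|u\zeta\|^2\leq\lambda\int_\Omega f(u)u\zeta^2+Cr^{n-2s}.\]
By \eqref{elem}, the hypotheses of Lemma \ref{source} hold.
Its bounds (b) and (c) extend to all radii, because $F$ is supported in $\overline\Omega$.
Thus \eqref{holder} yields
\[\|u\|_{C^\alpha(\R^n)}\leq C,\qquad\textrm{and}\qquad\|u\|_{C^\beta(\R^n)}\leq CA\quad\textrm{if }m\leq\varepsilon_0.\]

\emph{Step 2.} Suppose that $m\to0$ as $\lambda\uparrow\lambda^*$.
Then $\ell\to0$, and by the $C^\alpha$ bound the maximum points $x_0$ stay away from $\partial\Omega$.
The functions \eqref{blow}, now defined in all of $\R^n$, satisfy $v\geq v(0)=1$ and $[v]_{C^\beta(\R^n)}\leq C$.
A subsequence converges locally uniformly to a function $w$ with $1\leq w\leq1+C|y|^\beta$.
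By \eqref{regvar} and dominated convergence, which applies since $\beta<2s$, the limit satisfies \eqref{entire}.

We next improve the growth of $w$.
Semistability and H\"older's inequality give $\int_{B_r}w^{-p}\leq Cr^{n-2s+b}$ for all balls.
By \eqref{riesz}, the integral
\[w_1(x)=\int\bigl(I(y)-I(x-y)\bigr)w(y)^{-p}\,dy\]
converges absolutely and $|w_1(x)|\leq C|x|^b$.
By Fubini's theorem, $(-\Delta)^sw_1=-w^{-p}$ in distributions.
Entire $s$-harmonic functions are affine \cite{Fa}, and $w-w_1$ grows sublinearly, so $w-w_1$ is constant.
Thus \eqref{growth} holds.
Proposition \ref{key} gives $pK\leq H$, contrary to the hypothesis.

\emph{Step 3.} Finally, let $p=2$ and $2\leq n\leq7$.
Let $\psi=\Gamma'/\Gamma$, which is concave on $(0,\infty)$.
From \eqref{power} and \eqref{KH},
\[\frac1s\log\frac{2K}H=\int_{-1/2}^{1/2}\Bigl\{\psi\bigl(\tfrac n2+s(t-\tfrac16)\bigr)+\psi\bigl(1+s(t+\tfrac16)\bigr)-2\psi\bigl(\tfrac n4+st\bigr)\Bigr\}\,dt.\]
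The integral of the first two terms is concave in $s\in[0,1]$, so it is smallest at an endpoint.
Applying Jensen's inequality to the third term, we get
\[\frac1s\log\frac{2K}H\geq\min\left\{\psi\left(\tfrac n2\right)+\psi(1),\ \log\tfrac{3n-4}9\right\}-2\psi\left(\tfrac n4\right).\]
For $n=2,\dots,6$ the right side exceeds $2.4$, $1.5$, $0.9$, $0.5$, $0.2$, respectively.
For $n=7$ it equals $\frac25+4\log2-\pi>0$.
Hence $2K>H$ in all these cases.
\end{proof}

\end{document}
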